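\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Samp}{Samp}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\KL}{KL}

\title{Subgaussian Samplers from One Convex Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agrawal (RANDOM'19) constructed explicit averaging samplers for subgaussian and subexponential functions on $\zo^m$ that use $m+(1+\alpha)\log(1/\delta)$ random bits and $\poly(\log(1/\delta),1/\eps)$ samples. His proof develops a theory of extractors for the Kullback--Leibler divergence. We give a short proof that uses no divergences and no conditional entropy. We require the expected excess of the sampling error over $\eps$ to be bounded by a multiple of the exponential moment of the test function. This requirement is easy to meet on small domains, and Jensen's inequality carries it through the zig-zag product to large ones. We recover the strong samplers as well, with the same parameters, and we obtain the non-explicit samplers from a net argument.
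\end{abstract}

\section{Introduction}
\subsection{Averaging samplers}

An averaging sampler, in the sense of Bellare and Rompel \cite{BR94}, turns a few random bits into a list of points on which a function is likely to have nearly its true mean. Throughout, variables under $\E$ and $\Pr$ are uniform unless stated otherwise, $\E f$ is the mean of $f$ over its whole domain, and $\log$ is in base $2$.

\begin{defn}[\cite{BR94,Zuc97}]
A map $\Samp:\zo^n\times I\to\zo^m$ is a \emph{strong $(\delta,\eps)$ sampler} for a class of functions $\zo^m\to\R$ if every family $(f_i)_{i\in I}$ from the class satisfies
\[
\Pr_x\Bigl[\,\bigl|\E_i\bigl[f_i(\Samp(x,i))-\E f_i\bigr]\bigr|>\eps\Bigr]\le\delta .
\]
It is a \emph{$(\delta,\eps)$ sampler} if this holds whenever all the $f_i$ are equal. Its \emph{randomness complexity} is $n$ and its \emph{sample complexity} is $D=|I|$. It is \emph{explicit} if it is computable in time $\poly(n,m,\log D)$.
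\end{defn}

The classical case is that of $[0,1]$-valued functions. B\l{}asiok \cite{Bla18} asked for samplers for functions with subgaussian tails. The range of such a function can grow with $m$, so rescaling it into $[0,1]$ makes the sample complexity depend on $m$. Agrawal \cite{Agr19} removed this dependence, even for subexponential tails. Table~\ref{tab} places his result among related ones.

\begin{table}[ht]
\centering
\caption{Some explicit averaging samplers, for any constant $\alpha>0$}\label{tab}
\smallskip
\begin{tabular}{|l|c|c|}\hline
Functions & Randomness complexity & Sample complexity\\\hline
Bounded variance \cite{GW97,Agr19} & $m$ & $\poly(1/\delta,1/\eps)$\\
$[0,1]$-valued \cite{RVW00,GUV09} & $m+(1+\alpha)\log(1/\delta)$ & $\poly(\log(1/\delta),1/\eps)$\\
$[0,1]$-valued, $\delta\le\eps$ \cite{XZ25} & $m+O(\log(1/\delta))$ & $O\bigl((\log(1/\delta)/\eps^2)^{1+\alpha}\bigr)$\\
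Subexponential \cite{Agr19} & $m+(1+\alpha)\log(1/\delta)$ & $\poly(\log(1/\delta),1/\eps)$\\\hline
\end{tabular}
\end{table}

We give a new proof of his main theorem. The formal statements also cover strong samplers.

\begin{thm}[\cite{Agr19}; informal version of Theorems~\ref{thm:main} and~\ref{thm:random}]\label{thm:intro}
For all $m$, all $\delta,\eps\in(0,1)$ and every constant $\alpha>0$, subgaussian and subexponential functions on $\zo^m$ have
\begin{itemize}
\item an explicit $(\delta,\eps)$ sampler with $n=m+(1+\alpha)\log(1/\delta)$ and $D=\poly(\log(1/\delta),1/\eps)$;
\item a non-explicit one with $n=m+\log(1/\delta)-\log\log(1/\delta)+O(1)$ and $D=O(\log(1/\delta)/\eps^2)$.
\end{itemize}
\end{thm}

\subsection{Randomness extractors}

Samplers for bounded functions are essentially randomness extractors \cite{Zuc97}. The second row of Table~\ref{tab} comes from the zig-zag product of Reingold, Vadhan and Wigderson \cite{RVW00}. Following Goldreich and Wigderson \cite{GW97}, it uses a small extractor to choose edges of an expander.

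Agrawal observed that such compositions can fail for subgaussian functions, because the inner sampler may favor a choice that leads to a very large value. He therefore passed to extractors for the Kullback--Leibler (KL) divergence, in the only earlier proof that we know. It converts total variation extractors into average-case KL-extractors. It composes them using a triangle inequality for R\'enyi divergences, and it proves KL versions of re-extraction, of the entropy-loss reduction of \cite{RRV02}, and of the zig-zag product. It then returns to samplers through the Donsker--Varadhan formula.

We work with the sampling error itself, and ask for a bound of the form
\begin{equation}\label{eq:idea}
\E\,\max\bigl(|\text{error on }F|-\eps,\,0\bigr)\;\le\;\eps\delta\cdot\E e^{|F|}\qquad\text{for \emph{every} real-valued }F .
\end{equation}
The left side is convex in the error, so averaging errors costs nothing. The right side is an average over the domain, so the bound can be applied to a random restriction of $F$ and then averaged. An occasional badly behaved restriction does no harm. Hence the zig-zag product preserves \eqref{eq:idea} (Lemma~\ref{lem:zigzag}), and we only need to establish it on a domain of size $\poly(1/(\eps\delta))$. There it follows from hashing when $\delta$ is large and from an ordinary extractor when $\delta$ is small. We import two results, a constant-degree expander and the extractor of \cite{GUV09}, both of which \cite{Agr19} also uses.

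The construction is that of \cite{RVW00}, with one small sampler used twice. Our contribution is its analysis through \eqref{eq:idea}, and the supporting steps have precedents. Lemma~\ref{lem:hash} is the Leftover Hash Lemma \cite{ILL89} in dual form. The bounded case of Lemma~\ref{lem:ext} is Zuckerman's argument \cite{Zuc97}. B\l{}asiok \cite[Lemma 36]{Bla18} handles large values by thresholds, for doubly exponential tails. Agrawal also uses variance bounds for unbounded functions, pays for unboundedness only in extractors with short output, and shortens the seed of a non-strong sampler by enumerating some of its bits. A similar split according to the size of $\delta$ appears in \cite{XZ25}.

For the non-explicit samplers, Agrawal uses a concentration bound for the empirical KL divergence. We replace it by the standard volumetric net argument (cf.\ \cite[Chapter 4]{Ver18}). Section~\ref{sec:kl}, which the proof of Theorem~\ref{thm:intro} does not need, shows that his Theorem 1.6 on KL-extractors follows in turn from our sampler.

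\subsection{Future directions}

We do not optimize the polynomial in the sample complexity. It would be interesting to know whether \eqref{eq:idea} can be achieved with the near-optimal sample complexity of Xun and Zuckerman \cite{XZ25}, who ask about extensions of their construction to broader classes of functions.

\section{Preliminaries}
\subsection{Test functions}

Let $\cE$ be the class of functions $f:\zo^m\to\R$ with $\E f=0$ and $\E e^{|f|}\le2$. In \cite{Agr19}, a mean-zero $f$ is a \emph{subgaussian} test function if $\E e^{tf}\le e^{t^2/8}$ for all real $t$, and a \emph{subexponential} one if this holds for $|t|\le2$. In both cases
\[
\bigl(\E e^{|f|}\bigr)^2\le\E e^{2f}+\E e^{-2f}\le2\sqrt e<4 ,
\]
so it suffices to construct samplers for $\cE$.

A \emph{test} for a map $S:\zo^n\times I\to\zo^m$ is any function $F:I\times\zo^m\to\R$. Its \emph{error} on the seed $x$ is
\[
\err_F(x)=\E_i F(i,S(x,i))-\E F .
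\]
A family $(f_i)$ from $\cE$ gives the test $F(i,z)=f_i(z)$, which has $\E e^{|F|}\le2$.

\subsection{Existing explicit constructions}

\begin{thm}[Margulis, Gabber--Galil; see {\cite[Theorem 8.2]{HLW06}}]\label{thm:expander}
For every even $s\ge0$ and every $d$, there are permutations $\pi_a$ of $\zo^s$, indexed by $a\in\zo^d$ and computable in time $\poly(s,d)$, such that every $g:\zo^s\to\R$ satisfies
\[
\E_x\Bigl(\E_a g(\pi_a(x))-\E g\Bigr)^2\le2^{-\lfloor d/9\rfloor}\,\E g^2 .
\]
\end{thm}

In the cited form, the theorem gives eight affine permutations of $(\mathbb Z/2^{s/2}\mathbb Z)^2$ such that averaging over them multiplies the $L^2$ norm of a mean-zero function by at most $5\sqrt2/8$. Three steps take nine bits to describe and multiply the squared norm by at most $(25/32)^3<1/2$. So we let $\pi_a$ be the composition of the $3\lfloor d/9\rfloor$ steps described by $a$.

A map $S:\zo^r\times I\to\zo^d$ is a \emph{strong $(k,\eta)$ extractor} \cite{NZ96} if $(i,S(Y,i))$ is within total variation distance $\eta$ of uniform whenever $i$ is uniform, $Y$ is independent of $i$, and $\max_y\Pr[Y=y]\le2^{-k}$. Discarding output bits preserves this property.

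\begin{thm}[{\cite[Theorem 1.5]{GUV09}}, made strong by {\cite[Theorem 8.2]{RSW00}}]\label{thm:guv}
Fix $\beta\in(0,1)$. For all integers $r\ge k\ge1$ and all $\eta\in(0,1/2)$, there is a strong $(k,\eta)$ extractor on $\zo^r$, computable in time $\poly(r,\log(1/\eta))$, whose index $i$ is a string of $O_\beta(\log(r/\eta))$ bits and whose output has at least $(1-\beta)k-O_\beta(\log(r/\eta))$ bits.
\end{thm}

\section{Hinge samplers}
\subsection{Definition}

Let $\varphi_\eps(u)=\max(|u|/\eps-1,\,0)$. This function is convex, vanishes on $[-\eps,\eps]$, and is at least $1$ when $|u|\ge2\eps$. It is bounded above by both $|u|/\eps$ and $u^2/\eps^2$.

\begin{defn}
A map $S:\zo^n\times I\to\zo^m$ is a \emph{$(\delta,\eps)$ hinge sampler} if every test $F$ satisfies
\[
\E_x\varphi_\eps(\err_F(x))\le\delta\,\E e^{|F|}.
\]
\end{defn}

By Markov's inequality, a $(\delta/2,\eps/2)$ hinge sampler is a strong $(\delta,\eps)$ sampler for $\cE$.

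\subsection{Composition}

The following lemma enlarges the domain of a hinge sampler, at a cost of one random bit for each new output bit.

\begin{lem}[Zig-zag product]\label{lem:zigzag}
Let $S:\zo^r\times I\to\zo^d$ be a $(\delta,\eps)$ hinge sampler, and let $m\ge d$. Let $(\pi_a)_{a\in\zo^d}$ be permutations of $\zo^{m-d}$ such that
\begin{equation}\label{eq:mix}
\E_x\Bigl(\E_a g(\pi_a(x))-\E g\Bigr)^2\le\eps^2\delta\,\E g^2\qquad\text{for all }g:\zo^{m-d}\to\R .
\end{equation}
Then
\[
\Samp\bigl((x,y),(i,j)\bigr)=\bigl(\pi_{S(y,i)}(x),\ S(y,j)\bigr)
\]
is a $(\delta,3\eps)$ hinge sampler on $\zo^m$ with $m-d+r$ random bits and $|I|^2$ samples.
\end{lem}

\begin{proof}
Write a test as $F(i,j,z,b)$, with $z\in\zo^{m-d}$ and $b\in\zo^d$. Put
\[
G(i,z)=\E_{j,b}F(i,j,z,b),\qquad g(z)=\E_iG(i,z),\qquad M=\E e^{|F|}.
\]
Then $\E g=\E F$, and Jensen's inequality gives $\E e^{|g|}\le\E e^{|G|}\le M$. With $z_i=\pi_{S(y,i)}(x)$, the error splits as $\err_F(x,y)=\E_iA_i+B+C$, where
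\begin{align*}
A_i&=\E_jF(i,j,z_i,S(y,j))-G(i,z_i),\\
B&=\E_iG(i,z_i)-\E_ag(\pi_a(x)),\\
C&=\E_ag(\pi_a(x))-\E g .
\end{align*}

For fixed $i$, the map $(x,y)\mapsto(z_i,y)$ is a bijection, so $z_i$ and $y$ are independent and uniform. Given $z_i=z$, the term $A_i$ is the error of $S$ on the test $(j,b)\mapsto F(i,j,z,b)$. Applying the hypothesis on $S$ and averaging over $z$ and $i$ gives $\E_i\E_{x,y}\varphi_\eps(A_i)\le\delta M$.

Given $x$, the term $B$ is the error of $S$ on the test $(i,a)\mapsto G(i,\pi_a(x))$. Each $\pi_a$ is a permutation, so
\[
\E_{x,y}\varphi_\eps(B)\le\delta\E_{x,i,a}e^{|G(i,\pi_a(x))|}=\delta\E e^{|G|}\le\delta M .
\]

By \eqref{eq:mix} and the inequality $u^2\le e^{|u|}$, we have $\E_x\varphi_\eps(C)\le\E_xC^2/\eps^2\le\delta\E g^2\le\delta M$.

Finally, convexity gives
\[
\varphi_{3\eps}(\err_F)=\varphi_\eps(\err_F/3)\le\tfrac13\Bigl(\E_i\varphi_\eps(A_i)+\varphi_\eps(B)+\varphi_\eps(C)\Bigr),
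\]
and the right side has expectation at most $\delta M$.
\end{proof}

\subsection{Small domains}

We have two sources of hinge samplers. The first uses few random bits but many samples.

\begin{lem}\label{lem:hash}
Let $I$ be the set of the $2^{r+d-1}$ Toeplitz matrices of size $d\times r$ over $\mathbb F_2$, and let $S(y,i)$ be the product of the matrix $i$ with the vector $y$. If $r\ge d+\log(1/(\eps^2\delta))$, then $S$ is a $(\delta,\eps)$ hinge sampler.
\end{lem}

\begin{proof}
Use the inner product $\langle F,F'\rangle=\E[FF']$ on tests, and let $v_y(i,b)=2^d\,\mathbf 1[S(y,i)=b]-1$. Then $\err_F(y)=\langle F,v_y\rangle$ and
\[
\langle v_y,v_{y'}\rangle=2^d\Pr_i[S(y,i)=S(y',i)]-1 .
\]
A random Toeplitz matrix sends each nonzero vector to a uniform one. So the $v_y$ are orthogonal, and each has squared norm $2^d-1$. Bessel's inequality gives $\sum_y\err_F(y)^2\le2^d\E F^2$. Hence $\E_y\varphi_\eps(\err_F(y))\le\eps^{-2}2^{d-r}\E F^2\le\delta\E e^{|F|}$.
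\end{proof}

The second is an ordinary extractor. On a small domain, a single large value of $F$ already makes $\E e^{|F|}$ so large that there is nothing to prove.

\begin{lem}\label{lem:ext}
A strong $(k,\eta)$ extractor $S:\zo^r\times I\to\zo^d$ is a $(\delta,\eps)$ hinge sampler if some $T>0$ satisfies
\[
\eta\le\frac{\eps}{2T},\qquad 2^{k-r}\le\frac{\eps\delta}{4T},\qquad e^{T/2}\ge\frac{2|I|2^d}{\eps\delta}.
\]
\end{lem}

\begin{proof}
Let $H=\max|F|$, so that $\varphi_\eps(\err_F(y))\le2H/\eps$ for every $y$. If $H>T$, then $H\le e^{H/2}\le e^{H-T/2}$, and so
\[
\frac{2H}{\eps}\le\frac{\delta\,e^H}{|I|2^d}\le\delta\E e^{|F|}.
\]
Suppose that $H\le T$. If $Y$ is uniform on a set of at least $2^k$ points, the extractor property gives $|\E\err_F(Y)|\le2T\eta\le\eps$. So fewer than $2^k$ points $y$ have $\err_F(y)>\eps$, and fewer than $2^k$ have $\err_F(y)<-\eps$. Therefore $\E_y\varphi_\eps(\err_F(y))\le2\cdot2^{k-r}\cdot2T/\eps\le\delta\le\delta\E e^{|F|}$.
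\end{proof}

One of the two lemmas always gives the parameters we need.

\begin{prop}\label{prop:small}
Fix $\alpha\in(0,1]$. For all $\delta,\eps\in(0,1)$ and all integers $1\le d\le18\log(2/(\eps\delta))$, there is an explicit $(\delta,\eps)$ hinge sampler $S:\zo^r\times I\to\zo^d$ with
\[
r\le d+(1+\alpha)\log(1/\delta)+2\log(1/\eps)+O(1),\qquad |I|\le\bigl(\log(4/\delta)/\eps\bigr)^{O_\alpha(1)} .
\]
\end{prop}

\begin{proof}
Put $L=\log(4/\delta)>2$ and $\ell=\log(L/\eps)>1$. Let $K\ge1$ be a sufficiently large constant depending only on $\alpha$. The implied constants below do not depend on $K$.

If $L\le K\ell$, use Lemma~\ref{lem:hash} with $r=d+\lceil\log(1/(\eps^2\delta))\rceil$. Then $\log|I|=O(L+\ell)=O(K\ell)$, as required.

If $L>K\ell$, then $d\le18(L+\ell)\le36L$. Set
\[
T=L^2,\qquad\eta=\frac{\eps}{2T},\qquad k=d+\lceil\alpha L/2\rceil\le37L,\qquad r=k+\lceil L+2\ell\rceil .
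\]
Then $\log(r/\eta)=O(\ell)$. Theorem~\ref{thm:guv} with $\beta=\alpha/148$ gives an extractor with $\log|I|=O_\alpha(\ell)$ and with at least $d+\alpha L/4-O_\alpha(\ell)$ output bits. Since $\ell<L/K$, for large $K$ we have $\log|I|\le L$ and there are at least $d$ output bits. Keep the first $d$.

The first two conditions of Lemma~\ref{lem:ext} hold by the choice of $\eta$ and $r$. The third holds for large $K$, because its right side is $2^{O(L)}$, while $T=L^2$ and $L>K$. Lastly, for $K\ge8/\alpha$,
\[
r\le d+(1+\alpha/2)L+2\ell+2\le d+(1+\alpha)L\le d+(1+\alpha)\log(1/\delta)+4 .\qedhere
\]
\end{proof}

\section{Constructions of subgaussian samplers}

In the formal statements we write $\log(2/\delta)$ in place of $\log(1/\delta)$ where this is needed for the bounds to make sense as $\delta\to1$.

\subsection{Explicit construction}

\begin{thm}[{\cite[Theorem 6.1]{Agr19}}]\label{thm:main}
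Fix $\alpha>0$. For all $m\ge1$ and $\delta,\eps\in(0,1)$, the class $\cE$ has
\begin{enumerate}
\item an explicit strong $(\delta,\eps)$ sampler with $n\le m+(1+\alpha)\log(1/\delta)+2\log(1/\eps)+O(1)$;
\item an explicit $(\delta,\eps)$ sampler with $n\le m+(1+\alpha)\log(1/\delta)$.
\end{enumerate}
Both have sample complexity $\poly(\log(2/\delta),1/\eps)$, where the polynomial depends only on $\alpha$.
\end{thm}

\begin{proof}
We may assume that $\alpha\le1$. Put $\delta'=\delta/2$, $\eps'=\eps/6$ and $d_0=9\lceil\log(1/(\eps'^2\delta'))\rceil$. If $m\le d_0$, let $d=m$. Otherwise choose $d\in\{d_0,d_0+1\}$ with $m-d$ even. In both cases there are explicit permutations of $\zo^{m-d}$ satisfying \eqref{eq:mix} for $(\delta',\eps')$. This is trivial when $d=m$, and otherwise it is Theorem~\ref{thm:expander}.

Since $d\le18\log(2/(\eps'\delta'))$, Proposition~\ref{prop:small} supplies a $(\delta',\eps')$ hinge sampler on $\zo^d$. Lemma~\ref{lem:zigzag} turns it into an explicit $(\delta/2,\eps/2)$ hinge sampler $\Samp$ on $\zo^m$, with $n=m-d+r$ and $D=|I|^2$. This proves part 1.

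For part 2, we must remove $q\le2\log(1/\eps)+O(1)$ bits from the seed. Write the seed as $(x,w)$ with $w\in\zo^q$, and enumerate $w$:
\[
\Samp'(x,(i,w))=\Samp((x,w),i),
\]
where $i$ now ranges over the indices of $\Samp$. This multiplies the sample complexity by $O(1/\eps^2)$. For any single function $f:\zo^m\to\R$, the new error is $\err'_f(x)=\E_w\err_f(x,w)$. So by convexity
\begin{equation}\label{eq:plain}
\E_x\varphi_{\eps/2}(\err'_f(x))\le\tfrac\delta2\,\E e^{|f|}.
\end{equation}
For $f\in\cE$, Markov's inequality gives $\Pr_x[|\err'_f(x)|>\eps]\le\delta$.
\end{proof}

\subsection{Non-explicit construction}

\begin{thm}[{\cite[Corollary 6.7]{Agr19}}]\label{thm:random}
For all $m\ge1$ and $\delta,\eps\in(0,1)$, the class $\cE$ has a $(\delta,\eps)$ sampler with $n=m+\log(1/\delta)-\log\log(2/\delta)+O(1)$, and a strong one with $n=m+\log(1/\delta)+2\log(1/\eps)+O(1)$. Both have $D=O(\log(2/\delta)/\eps^2)$.
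\end{thm}

\begin{proof}
Let $D=|I|=\lceil64\eps^{-2}\ln(2e/\delta)\rceil$. In the strong case, let $V$ be the space of tests with $\E_zF(i,z)=0$ for every $i$, and put $Q=D2^m$. In the other case, require also that $F$ not depend on $i$, and put $Q=2^m$. Thus $\dim V\le Q$. Let $n$ be the least integer with $\delta2^nD\eps^2\ge256Q$. It is positive and has the stated size in both cases. Put $t=\lceil\delta2^n/2\rceil$.

The set $\cB=\{F\in V:\E e^{|F|}\le2\}$ contains every test we need. It is a symmetric convex body, hence the unit ball of a norm on $V$. Let $\cN$ be a maximal subset of $\cB$ whose points are more than $1/2$ apart in this norm. The balls of radius $1/4$ around these points are disjoint and lie in $\frac54\cB$, so $|\cN|\le5^Q$. By maximality $\cB\subseteq\cN+\frac12\cB$, so every linear functional $\Lambda$ satisfies $\max_{\cB}\Lambda\le2\max_{\cN}\Lambda$.

Choose all the values $\Samp(x,i)$ independently and uniformly. Fix $F\in\cN$ and a set $X$ of $t$ seeds, and let $Z=\sum_{x\in X,\,i\in I}F(i,\Samp(x,i))$. For $\lambda\in[0,1]$ we have $e^{\lambda u}\le1+\lambda u+\lambda^2e^{|u|}$, so
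\[
\E e^{\lambda Z}\le\prod_{x\in X,\,i\in I}\Bigl(1+\lambda^2\E_ze^{|F(i,z)|}\Bigr)\le e^{2\lambda^2tD}.
\]
Taking $\lambda=\eps/8$ gives $\Pr[Z>tD\eps/2]\le e^{-tD\eps^2/32}$.

There are at most $(2e/\delta)^t\le e^{tD\eps^2/64}$ sets $X$, and $|\cN|<e^{2Q}\le e^{tD\eps^2/64}$. By the union bound, some choice of $\Samp$ has $\E_{x\in X}\err_F(x)\le\eps/2$ for all $X$ and all $F\in\cN$. This average is linear in $F$, so it is at most $\eps$ for all $F\in\cB$. Hence, for each $F\in\cB$, at most $t-1<\delta2^n/2$ seeds have $\err_F(x)>\eps$. The same bound for $-F$ completes the proof.
\end{proof}

\subsection{Connection to KL-extractors}\label{sec:kl}

The sampler of Theorem~\ref{thm:main}(2), run with error $\eps/3$, is also a KL-extractor with the parameters of \cite[Theorem 1.6]{Agr19}.

\begin{cor}
Suppose that $\Samp'$ satisfies \eqref{eq:plain} for every $f$, and that $\max_x\Pr[X=x]\le2^{-n}/\delta$. Then the output of $\Samp'$ on $X$ and an independent uniform index has KL divergence at most $3\eps$ bits from the uniform distribution.
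\end{cor}

\begin{proof}
Let $p$ be the density of the output with respect to the uniform distribution, and let $f=\ln(1+p)$. Then $\E p=1$ and $\E e^{|f|}=2$. By \eqref{eq:plain} and the bound on $X$,
\[
\E\Bigl[(p-1)\ln\frac{1+p}2\Bigr]=\E\err'_f(X)\le\frac\eps2\Bigl(1+\E\varphi_{\eps/2}(\err'_f(X))\Bigr)\le\eps .
\]
Pointwise, $p\ln p-p+1\le2(p-1)\ln\frac{1+p}2$. For $p\ge1$ this follows from the concavity of $\ln$, since the left side is $\int_1^p\ln s\,ds$. For $p\le1$, the inequality $\ln s\le s-1$ shows that $(1-p)^2$ lies between the two sides. Averaging gives $\ln2\cdot\KL=\E[p\ln p]\le2\eps$.
\end{proof}

\end{document}
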